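# Scaling law for the dimensional crossover of the superfluid-supersolid transition in a trapped dipolar condensate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of two elongated traps by A. Alaña *et al.* [Phys. Rev. A **106**, 043313 (2022)] showed that the superfluid-supersolid transition turns from continuous to discontinuous, and starts to involve transverse modes, when the transverse confinement is relaxed. We derive the law governing this crossover from the three-dimensional extended Gross-Pitaevskii theory, for a finite triaxial trap in the Thomas-Fermi limit. The order of the transition is decided by the aspect ratio of the cloud and by $\Lambda=(R_y/l)(\rho/\rho_c-1)^2$. Here $R_y/l$ is the transverse radius in oscillator units, $\rho$ the peak column density, and $\rho_c$ the critical density of the planar gas. We show that $\Lambda$ has a sharp threshold, bound it from both sides, and find that it is a critical end point rather than a tricritical point. Below threshold, a shallow ramp into the supersolid phase keeps the modulation quasi-one-dimensional, whatever its velocity. In strongly elongated traps a discontinuous transition implies a transverse instability of the supersolid, but the converse is false.

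## I. Introduction

The order of the superfluid-supersolid (SF-SS) transition of a dipolar condensate depends on the geometry. The experiment of Ref. [1] found both continuous and discontinuous transitions in elongated traps, and interpreted them through Landau theory as a dimensional crossover. Ref. [2] reproduced the two behaviors numerically in two traps, and observed a coupling to transverse modes only in the discontinuous case.

In an infinite tube, numerical and variational studies find a continuous transition over a range of densities [3–5], and Ref. [4] lists the role of anisotropic transverse confinement as an open problem. In an infinite plane the transition is continuous only at one critical density [6,7], which opens into an interval if the dipoles are tilted [8]. The most recent studies of finite traps [9] and of ramps [10] are numerical. To our knowledge, no analytical law relates the order of the transition to the size and shape of a finite cloud.

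Here we obtain such a law for large condensates. The trap confines the rotons near its center [11], and their zero-point energy depends on their direction. A related effect orients stripes in classical pattern formation [12]. A triangular lattice needs two oblique rotons, whose extra zero-point energy competes with the cubic term of the energy. For in-plane radii $R_y<R_x$ with $\lambda\equiv R_y/R_x\le0.9$, we find that the transition is continuous if

$$\Lambda\equiv\frac{R_y}{l}\left(\frac{\rho}{\rho_c}-1\right)^2<\Lambda_c(\lambda),\tag{1}$$

and discontinuous if $\Lambda>\Lambda_c(\lambda)$, where

$$3.35\sqrt{3+13\lambda^2}-13.6\lambda\le\Lambda_c(\lambda)\le9.4-3.4\lambda .\tag{2}$$

The derivation has two steps. The first is a leading-order multiple-scale expansion for weakly modulated states, which is systematic but carries no rigorous error bounds. The second consists of exact inequalities for the resulting functional. No simulations are used.

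Section II introduces the model and the limit considered. In Section III we derive the functional for the roton amplitudes and determine the order of the transition. Section IV deals with ramps and transverse modes, and Section V discusses the range of validity.

## II. System

We consider $N$ atoms polarized along $z$ in a harmonic potential $V_{ho}$ with frequencies $\omega_x,\omega_y,\omega_z$. With $n=|\psi|^2$, the energy functional of Ref. [2] is

$$E=\int\left[\frac{\hbar^2}{2m}|\nabla\psi|^2+V_{ho}n+\frac n2\,U*n+g_{LHY}n^{5/2}\right]d\mathbf r .\tag{3}$$

The interaction has Fourier transform $C_{dd}k_z^2/|\mathbf k|^2-\delta g$, where $C_{dd}=12\pi\hbar^2a_{dd}/m$ and $\delta g=4\pi\hbar^2(a_{dd}-a_s)/m$. The Lee-Huang-Yang coefficient is $g_{LHY}=256\sqrt\pi\,\hbar^2a_s^{5/2}(1+3a_{dd}^2/2a_s^2)/15m$.

Let $\Omega^2=\omega_x^2+\omega_y^2+\omega_z^2$ and $l=\sqrt{\hbar/m\Omega}$, and let $n_0$ be the peak density. We take $a_{dd}/l\to0$ at fixed frequency ratios and at fixed

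$$\Delta=\frac{\delta g\,n_0}{\hbar\Omega},\qquad\Gamma=\frac{5g_{LHY}n_0^{3/2}}{2\hbar\Omega}.$$

In this limit $C_{dd}n_0\gg\hbar\Omega$, so the SF state is determined by the trap and the $C_{dd}$ term alone. It is the Thomas-Fermi parabola [13]

$$\bar n=n_0\left(\sigma-z^2/R_z^2\right),\qquad\sigma=1-x^2/R_x^2-y^2/R_y^2 .$$

The Laplacian of the equilibrium condition gives $C_{dd}\partial_z^2\bar n=-m\Omega^2$, that is, $C_{dd}n_0=m\Omega^2R_z^2/2$. In terms of the peak column density $\rho=4n_0R_z/3=5N/(2\pi R_xR_y)$ we obtain

$$\epsilon\equiv\frac l{R_z}=(18\pi\rho\,a_{dd}\,l)^{-1/3},\quad\Delta=\frac{1-a_s/a_{dd}}{6\epsilon^2},\quad\Gamma=\frac{20\sqrt6}3\rho a_{dd}^2 .\tag{4}$$

Thus $\epsilon$ is the small parameter, $\Delta$ measures the scattering length, and $\Gamma$ measures the column density.

We now write $n=\bar n(1+w)$. Because $\bar n$ is stationary, the energy changes at fixed $N$ by

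$$\int\left[\frac{\hbar^2\bar n|\nabla w|^2}{8m(1+w)}+\frac{\bar nw}2\,U*(\bar nw)+g_{LHY}\bar n^{5/2}\Phi(w)\right]d\mathbf r,$$

with $\Phi(w)=(1+w)^{5/2}-1-5w/2$. The modulation varies on the scale $l$ in the plane and on the scale $R_z$ along $z$. We may therefore drop $\partial_zw$ in the first term and $k_z^2$ in the denominator of the interaction.

From now on lengths are in units of $l$, energies are in units of $\hbar\Omega$, and $\nabla$ acts in the plane. In the column at $(x,y)$ we set $\zeta=z/(R_z\sqrt\sigma)$, $s=1-\zeta^2$, and $\langle\cdot\rangle=\frac34\int_{-1}^1 (\cdot)\,s\,d\zeta$. The energy per atom of the column is then

$$e=\left\langle\frac{|\nabla w|^2}{8(1+w)}+\frac w2(-\nabla^2)^{-1}Lw-\frac{\Delta\sigma s}2w^2+\frac25\Gamma(\sigma s)^{3/2}\Phi(w)\right\rangle,\tag{5}$$

where $Lw=-\frac12\partial_\zeta^2(sw)$.

The neglected terms are of relative order $\epsilon^2$ in the bulk. The surface layers correct the quadratic and cubic terms at order $\epsilon$, and near the trap center they do so isotropically in the plane. They therefore only displace the roton threshold, which we take as a reference, and $\rho_c$. The displacement of $\rho_c$ is negligible on the scale $\epsilon^{1/2}$ of Eq. (1).

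## III. Ground state

### A. Roton amplitudes

At wave number $q$, the quadratic part of Eq. (5) is $\frac12\langle wHw\rangle$, with

$$H(q)=\frac{q^2}4+\frac L{q^2}-\Delta\sigma s+\frac32\Gamma(\sigma s)^{3/2}.\tag{6}$$

Let $h(q)$ be the lowest eigenvalue and $\chi_q$ its eigenfunction, with $\langle\chi_q^2\rangle=1$. Let $k$ be the position of the roton minimum, and $\chi=\chi_k$. Close to the trap center,

$$h\simeq h_0+\kappa\left(\frac{x^2}{R_x^2}+\frac{y^2}{R_y^2}\right)+D(q^2-k^2)^2 .$$

At $h_0=0$ the Hellmann-Feynman theorem gives $\langle\chi L\chi\rangle=k^4/4$ and $\kappa=k^2/2-\frac34\Gamma\langle s^{3/2}\chi^2\rangle$.

We insert $w=\chi(\zeta)u(x,y)+w_2$, where the spectrum of $u$ lies near the ring $q=k$. On the ring, $\int u|\nabla u|^2=\frac{k^2}2\int u^3$ and $\int u^2|\nabla u|^2=\frac{k^2}3\int u^4$. The cubic and quartic terms are thus $vu^3+b_0u^4$, with

$$v=\frac18\left\langle\chi^3\left(\Gamma s^{3/2}-\frac{k^2}2\right)\right\rangle,\qquad b_0=\left\langle\chi^4\left(\frac{k^2}{24}-\frac{\Gamma s^{3/2}}{64}\right)\right\rangle .\tag{7}$$

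The conditions $h_0=v=0$ define the planar critical point $(\Delta_c,\Gamma_c)$ discovered in Ref. [6]. Along the line $h_0=0$ we write $v\simeq v'(\rho/\rho_c-1)$.

The cubic terms of Eq. (5) also couple $w_2$ to the Fourier component $(u^2)_{\mathbf q}$, through the function

$$J_q=\frac{\chi^2}{16}\left(6\Gamma s^{3/2}-2k^2-q^2\right).$$

Minimizing over $w_2$ turns the quartic energy into $\sum_{\mathbf q}b(q)|(u^2)_{\mathbf q}|^2$, where

$$b(q)=b_0-\tfrac12\langle J_qH(q)^{-1}J_q\rangle .\tag{8}$$

Near the ring, $\langle\chi_qJ_q\rangle\simeq3v+j(k^2-q^2)$, which defines $j$. At the critical point $b(q)$ therefore has a finite limit $b(k)$.

The soft component on the ring belongs to $u$ and must not be eliminated. Keeping it completes the gradient energy to the square $\frac D2[(\nabla^2+k^2)u+(j/D)(u^2)_{\rm ring}]^2$. Nonlinear gradient terms of this kind are known for hexagonal patterns [14], and here they contribute at leading order.

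All terms are comparable when $h_0\sim\epsilon$, $u\sim v\sim\epsilon^{1/2}$ and $x,y\sim\epsilon^{-1/2}$. We make the usual envelope expansion [15], with any finite number of directions $\mathbf e_i=(\cos\theta_i,\sin\theta_i)$:

$$u=\sqrt{\eta/G}\,\sum_iA_i(X,Y)e^{ik\mathbf e_i\cdot\mathbf r}+\text{c.c.}$$

The scales are

$$(X,Y)=\frac{(x,y)}{\ell},\quad\ell^2=2kR_y\sqrt{\frac D\kappa},\quad\eta=\frac{2k\sqrt{D\kappa}}{R_y},\quad G=8b_0+4b(2k).$$

For a triad, $\mathbf e_1+\mathbf e_2+\mathbf e_3=0$, the energy becomes $\rho\ell^2\eta^2F/G$, with

$$F=\int\Big[\sum_{i=1}^3\big|\partial_iA_i+ic\bar A_{i+1}\bar A_{i+2}\big|^2+(V-r)S-2\gamma\,{\rm Re}(A_1A_2A_3)+B\Big]dX\,dY .\tag{9}$$

Indices are cyclic, $\partial_i$ is the derivative along $\mathbf e_i$, and

$$V=\lambda^2X^2+Y^2,\qquad S=\sum_i|A_i|^2,\qquad B=\frac12\sum_i|A_i|^4+\beta\sum_{i<i'}|A_i|^2|A_{i'}|^2 .$$

The control parameter $r=-h_0/\eta$ grows linearly as $a_s$ is lowered. The other coefficients are

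$$\beta=\frac{8[b_0+b(k)+b(\sqrt3k)]}G,\qquad c=-\frac{2j}{\sqrt{DG}},\qquad\gamma=-\frac{6v}{\sqrt{G\eta}} .\tag{10}$$

In particular $\gamma^2=18v'^2\Lambda/(Gk\sqrt{D\kappa})$, so that density and size enter only through $\Lambda$.

Waves of different triads interact only through a term $|A_i|^2|A_{i'}|^2$. Its coefficient is $\beta(\theta)=8[b_0+b(2k\sin\frac\theta2)+b(2k\cos\frac\theta2)]/G$, where $\theta$ is the angle between the waves.

The phase of a single wave is free in Eq. (9). This agrees with the near degeneracy, found in Ref. [2], between crystals with a maximum and a minimum at the center. Pinning and rounding by the edges of the cloud lie beyond the order retained.

### B. Values of the coefficients

The eigenfunctions of $L$ are Gegenbauer polynomials, as in the roton problem of Ref. [16]. The first even ones are $1$ and $P=1-5\zeta^2$, with eigenvalues 1 and 6. The next even eigenvalue is 15.

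With the constant function alone, which corresponds to the ansatz of Ref. [6], the critical point has

$$H=\frac{(q^2-2)^2}{4q^2},\qquad J_q=\frac{2-q^2}{16},\qquad b(q)=\frac{13}{192}-\frac{q^2}{128}.$$

It follows that $\beta(\theta)=2$ at every angle.

With both functions, Eqs. (6)–(8) reduce to $2\times2$ algebra. The required moments, for $n=0,1,\dots$, are

$$\langle P^n\rangle=1,\,0,\,\tfrac87,\,-\tfrac{32}{21},\,\tfrac{384}{77};\qquad\langle sP^n\rangle=\tfrac45,\,\tfrac8{35},\,\tfrac{64}{105};$$

$$\langle s^{3/2}P^n\rangle=\tfrac{15\pi}{64}\times\left(1,\,\tfrac38,\,\tfrac{11}{16},\,-\tfrac1{64},\,\tfrac{153}{128}\right).$$

One finds $\chi\propto1+0.0498P$ and the following values.

| | One function | Two functions |
|---|---|---|
| $k^2,\ \Delta_c,\ \Gamma_c$ | $2,\ 25/8,\ 64/(15\pi)$ | $2.014,\ 3.035,\ 1.300$ |
| $\kappa,\ D$ | $1/4,\ 1/8$ | $0.263,\ 0.1226$ |
| $v',\ j$ | $1/8,\ 1/16$ | $0.1232,\ 0.0601$ |
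| $b_0,\ b(k)$ | $13/192,\ 5/96$ | $0.0687,\ 0.0517$ |
| $b(\sqrt3k),\ b(2k)$ | $1/48,\ 1/192$ | $0.0199,\ 0.0044$ |
| $G,\ \beta,\ c^2$ | $9/16,\ 2,\ 2/9$ | $0.567,\ 1.98,\ 0.208$ |
| $\gamma^2/\Lambda$ | $2$ | $1.89$ |

The second function changes the parameters of Eq. (9) by less than 7%. It gives $\beta(\theta)=1.99$, $1.98$ and $1.97$ at $30^\circ$, $60^\circ$ and $90^\circ$. We use the last column, so the numerical constants in Eq. (2) carry its truncation error. The arguments below work for either column.

Equation (4) gives $\rho_ca_{dd}^2=0.080$. As a check, the three-dimensional calculation of Ref. [6], for which $\epsilon\approx0.1$, places the critical point at $\rho_ca_{dd}^2=0.110$ and $a_s=0.793a_{dd}$ (see Ref. [7]). Evaluating $g_{LHY}$ at that $a_s$, instead of at $a_{dd}$, turns our value into $0.105$.

### C. The crossover threshold

The quadratic part of Eq. (9) is a harmonic oscillator along $\mathbf e_i$, with zero-point energy

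$$\nu_i=\sqrt{\lambda^2+(1-\lambda^2)\sin^2\theta_i}\,.$$

The SF state thus becomes unstable at $r=\lambda$, against an axial wave. Let $F_0$ denote $F$ at $r=\lambda$ and $\gamma=0$, and define

$$\gamma_c(\lambda)=\inf\frac{F_0}{2\left|{\rm Re}\int A_1A_2A_3\right|},\tag{11}$$

where the infimum runs over all envelopes and orientations of a triad. Different triads repel each other, and $F$ is affine in $\gamma$. Once $F_0\ge0$ is established below, it follows that the SF state is still a minimizer at $r=\lambda$ if and only if $|\gamma|\le\gamma_c$. This identifies $\Lambda_c=\gamma_c^2/1.89$.

*Lower bound.* We label the triad so that $\nu_1\le\nu_2\le\nu_3$. Then $|\sin\theta_1|+|\sin\theta_2|=|\sin\theta_3|\ge\sqrt3/2$ and $|\sin\theta_2|\ge1/2$. The linear functions

$$\xi_i=(\lambda^2X\cos\theta_i+Y\sin\theta_i)/\nu_i$$

satisfy $\partial_i\xi_i=\nu_i$, $\xi_i^2\le V$ and $\sum_i\nu_i\xi_i=0$. We set $\alpha_1=1$ and $\alpha_2=\alpha_3=\alpha\equiv0.99$, and define

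$$Q_i=\partial_iA_i+ic\bar A_{i+1}\bar A_{i+2}+\alpha_i\xi_iA_i,\qquad\Xi=\sum_i\alpha_i\xi_i .$$

An integration by parts gives, at $r=\lambda$,

$$F=\int\Big\{\sum_i\Big[|Q_i|^2+(\alpha_i\nu_i-\lambda+V-\alpha_i^2\xi_i^2)|A_i|^2\Big]-2\gamma\,{\rm Re}(A_1A_2A_3)-2c\,\Xi\,{\rm Im}(A_1A_2A_3)+B\Big\}.\tag{12}$$

Eliminating $\xi_3$ yields $\Xi=(1-\alpha\nu_1/\nu_3)\xi_1+\alpha(1-\nu_2/\nu_3)\xi_2$. Since $\nu_1+\nu_2\ge\nu_3$, we have $|\Xi|\le\sqrt V$. The two cubic terms together are therefore at least $-2\sqrt{\gamma^2+c^2V}\,|A_1A_2A_3|$.

For $\mathbf d=(d_1,d_2,d_3)$ with nonnegative entries, let

$$K(\mathbf d)=\inf_{A\in\mathbb C^3}\frac{B\sum_id_i|A_i|^2}{|A_1A_2A_3|^2}.$$

Then $\sum_id_i|A_i|^2+B\ge2\sqrt{K(\mathbf d)}\,|A_1A_2A_3|$. The function $K$ is symmetric, increasing, homogeneous and, as an infimum of linear functions, superadditive. With $\mu=|A_1|^2/|A_2A_3|$, the inequality of the means gives

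$$K_0\equiv K(0,1,1)=\min_\mu\left[\mu+\frac{2(1+\beta)}\mu+4\beta\right]=4\beta+2\sqrt{2+2\beta}=12.8 .$$

Now take $d_i=\alpha_i\nu_i-\lambda$. For $\lambda\le0.9$ we have $d_1\ge0$ and

$$d_2,d_3\ge d_*\equiv\frac\alpha2\sqrt{1+3\lambda^2}-\lambda>0 .$$

Minkowski's inequality gives $\nu_1+\nu_2\ge[4\lambda^2+\frac34(1-\lambda^2)]^{1/2}$, so that

$$d_1+d_2\ge p\equiv\frac\alpha2\sqrt{3+13\lambda^2}-2\lambda>0 .$$

Moreover $d_3\ge\frac\alpha2\sqrt{3+\lambda^2}-\lambda\ge p$, because $\sqrt{3+13\lambda^2}\le\sqrt{3+\lambda^2}+2\lambda$. Hence $\mathbf d\ge p_1(1,0,1)+p_2(0,1,1)$ for some $p_1,p_2\ge0$ with $p_1+p_2=p$, and $K(\mathbf d)\ge K_0p$.

The coefficients of $|A_i|^2$ in Eq. (12) are at least $\mathbf d+(1-\alpha^2)V(0,1,1)$. For these coefficients $K\ge K_0p+(1-\alpha^2)K_0V$. Since $(1-\alpha^2)K_0=0.255>c^2$, the integrand is nonnegative everywhere when $\gamma^2\le K_0p$. We conclude that

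$$\gamma_c^2\ge K_0\,p ,\tag{13}$$

which is the lower bound in Eq. (2).

At $\gamma=0$ there is some margin, since $c^2<0.95^2(1-\alpha^2)K_0$. Spending only 95% of the terms that control the cubic one leaves

$$F_0\ge\sum_i\left(\|Q_i\|^2+d_i\|A_i\|^2\right)+\frac1{20}\int\left[(1-\alpha^2)V(|A_2|^2+|A_3|^2)+B\right],\tag{14}$$

where $\|\cdot\|$ is the $L^2$ norm.

*Upper bound.* We take $\mathbf e_1$ along $x$ and the real envelopes

$$A_1=\sqrt2\,a\,e^{-\lambda X^2/2-Y^2/W},\qquad A_2=A_3=a\,e^{-\lambda X^2/2-Y^2/2W}.$$

For real envelopes the only effect of $c$ is to replace $\beta$ by $\beta'=\beta+c^2$. At $r=\lambda$,

$$\frac F{\pi\sqrt{W/\lambda}}=a^2\left[\frac3{4W}+(1+2^{-3/2})W-\frac{3\lambda}4\right]-2\sqrt{\frac23}\,\gamma a^3+\frac{a^4}{\sqrt2}\left[1+\frac{1+\beta'}{\sqrt2}+\frac{4\beta'}{\sqrt3}\right].$$

Optimizing over $W$ and $a$ gives

$$\gamma_c^2\le17.76-6.6\lambda ,\tag{15}$$

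which completes Eq. (2).

*Round traps.* For $\lambda=1$ all directions are degenerate, and a better trial state consists of three narrow crossing beams. Let $A_i=a\exp(-\xi_i^2/2-\xi_{i\perp}^2/2W^2)$, with $\xi_{i\perp}$ the coordinate normal to $\mathbf e_i$. At $r=1$ and for $W\ll1$,

$$F\simeq\pi\left(\tfrac32W^3a^2-\tfrac83\gamma W^2a^3+\tfrac34Wa^4\right).$$

This takes negative values once $\gamma^2>81/128$, that is, $\Lambda>0.34$. By comparison, Eq. (2) gives $\Lambda_c\ge5.8$ for $\lambda\to0$. The aspect ratio alone can therefore decide whether the SF state survives until the roton softens.

### D. Order of the transition

Let $\mathcal N=\int S$ be the total weight of the modulation, and $\delta=r-\lambda$. Since $\partial F/\partial r=-\mathcal N$, a jump of $\mathcal N$ is a jump of $\partial E/\partial a_s$, which is the criterion used in Ref. [2].

Consider first $|\gamma|<\gamma_c$, and put $f=1-|\gamma|/\gamma_c$. For any number of triads, Eq. (11) implies

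$$F\ge fF_0-\delta\,\mathcal N .\tag{16}$$

The SF state is thus the only minimizer for $\delta\le0$.

For $\delta>0$ we use $F_0\ge\frac1{40}\int S^2$, which follows from Eq. (14), and $\int VS\le F_0+\lambda\mathcal N$, which follows from Eq. (9). The ellipse $V<2\lambda$ has area $2\pi$, so it contributes at most $\sqrt{80\pi F_0}$ to $\mathcal N$. Its exterior contributes at most $(F_0+\lambda\mathcal N)/2\lambda$. Therefore

$$\mathcal N\le32\sqrt{F_0}+F_0/\lambda .\tag{17}$$

A state with $F\le0$ has $F_0\le\delta\mathcal N/f$, and Eq. (17) then gives $\mathcal N=O(\delta)$ for small $\delta$. The ground-state value of $F$ is $O(\delta^2)$, and the transition is continuous.

For $|\gamma|>\gamma_c$ some state has $F<0$ at $r=\lambda$. The transition therefore occurs at some $r_c<\lambda$, where the roton is still gapped.

To bound the jump, note that $|A_i|^2$ is at most the integral of $|A_i||\partial_iA_i|$ along the line through the given point in the direction $\mathbf e_i$. Multiplying these bounds for $i=2,3$ and integrating in oblique coordinates gives

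$$\|A_2A_3\|^2\le\frac2{\sqrt3}\|A_2\|\,\|\partial_2A_2\|\,\|A_3\|\,\|\partial_3A_3\| .$$

For $i=2,3$, Eq. (14) bounds the norms of $A_i$, $Q_i$, $\xi_iA_i$ and $A_{i+1}A_{i+2}$ by multiples of $\sqrt{F_0}$. The same then holds for $\partial_iA_i$. With a constant $C$ that depends only on $\lambda$, we obtain

$$\left|\int A_1A_2A_3\right|\le C\,\|A_1\|\,F_0 .\tag{18}$$

Every modulated state with $F\le0$ and $r\le\lambda$ must consequently have

$$\mathcal N\ge(2C\gamma)^{-2}.\tag{19}$$

The ground-state value of $F$ vanishes for $r\le r_c$, and by Eq. (19) it is at most $-(r-r_c)/(2C\gamma)^2$ for $r>r_c$. The transition is discontinuous.

The bound (19) stays finite as $|\gamma|$ decreases to $\gamma_c$. The line of continuous transitions thus ends on a first-order line with a finite jump. This is a critical end point; at a tricritical point the jump would vanish.

### E. States of finite contrast

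The proof of discontinuity is variational, so it is unaffected by states outside the expansion. Continuity requires in addition that no state of finite contrast preempts the transition at $\rho_c$. This is what the planar phase diagrams of Refs. [6,7] find numerically, and we take it as an input for the full $\zeta$-dependent problem.

It can be verified exactly for Eq. (5) when $w$ does not depend on $\zeta$. With $\phi=\sqrt{1+w}-1$, the first two terms integrate to $\frac12\|\nabla\phi\|^2+\frac12\|\nabla(-\nabla^2)^{-1}w\|^2\ge\int\phi w$. At the one-function critical point, the energy is then at least the integral of

$$\phi^2\left[\vartheta-\tfrac54\sigma\vartheta^2+\sigma^{3/2}\Pi\right],\qquad\vartheta=2+\phi\ge1,\quad\Pi=\tfrac15(2\vartheta^3-2\vartheta^2+4\vartheta-1).$$

At $\sigma=1$ this equals $\phi^4(\frac34+\frac25\phi)$, which is positive for $\phi\neq0$. If $\Pi\le5\vartheta^2/6$, this is also the minimum over $\sigma\le1$. Otherwise the minimum of the bracket is $\vartheta-125\vartheta^6/(432\Pi^2)$. It is positive for $\vartheta\le12/5$ because $\Pi>5\vartheta^2/6$. That inequality holds at $\vartheta=12/5$, and positivity persists beyond because $\Pi/\vartheta^{5/2}$ increases there.

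## IV. Dynamics across the transition

To leading order, the continuity equation gives a flow energy $(\partial_tu)^2/2k^2$ per atom. In the time $T=k\sqrt\eta\,\Omega t$, the Gross-Pitaevskii dynamics therefore reduces to

$$\partial_T^2A_i=-\frac{\delta F}{\delta\bar A_i}.\tag{20}$$

The modes eliminated in Sec. III A have frequencies of order $\Omega$ and follow adiabatically. The initial growth is the roton instability studied in Refs. [10,17], and its rate $\sqrt\delta$ does not depend on $\gamma$. We are interested here in the nonlinear stage.

### A. Ramps of arbitrary velocity

The energy $\mathcal H=\sum_i\|\partial_TA_i\|^2+F$ obeys $d\mathcal H/dT=-\mathcal N\,dr/dT$. Along any monotonic ramp from the SF side, including a quench, it never exceeds the energy $\mathcal H_0$ of the initial fluctuations.

Let the ramp end at $r=\lambda+\delta$, and let $\mathcal N_\perp$ be the weight of the waves lying at least $30^\circ$ from the axis. For $\Lambda<\Lambda_c$, Eqs. (14) and (16) give, at all times $T$,

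$$\mathcal N_\perp\le\frac{\mathcal H_0+\delta\,\mathcal N}{d_*\left(1-\sqrt{\Lambda/\Lambda_c}\right)} .\tag{21}$$

Apart from the initial noise, only a fraction $O(\delta)$ of the modulation can be transverse, whatever the ramp velocity. This is the analytical counterpart of the quasi-one-dimensional dynamics that Ref. [2] found for three ramps in one trap.

The bound (21) diverges at $\Lambda_c$, but a weaker statement survives above it. As long as $\mathcal N\le(4C\gamma)^{-2}$, Eq. (18) shows that Eq. (16) holds with $f=1/2$. For sufficiently small $\delta$ and $\mathcal H_0$, Eq. (17) then prevents $\mathcal N$ from reaching that value. A very shallow ramp therefore produces an axial modulation even when the transition is discontinuous, and the transverse modes come into play only at a finite depth.

### B. Coupling to the transverse modes

The axial crystal has a single amplitude $A_1=a(X,Y)$. It is the positive solution of $-\partial_X^2a+(V-r)a+a^3=0$ for $Y^2<\delta$, and it vanishes elsewhere. By the comparison principle,

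$$\sqrt{\delta-Y^2}\,e^{-\lambda X^2/2}\le a\le\sqrt{r-Y^2}\qquad(Y^2<\delta),$$

since the two sides are a subsolution and a supersolution.

We perturb it with the oblique waves $A_2={\rm sgn}(\gamma)A_3=\varphi$, where $\varphi\propto(\delta-Y^2)e^{-X^2/2}$ for $Y^2<\delta$ and $\varphi=0$ otherwise. The second-order change of Eq. (9) is

$$F_2=2\int\left[\tfrac14(\partial_X\varphi)^2+\tfrac34(\partial_Y\varphi)^2+\left(V-r+\beta'a^2-|\gamma|a\right)\varphi^2\right].$$

Inserting the bounds on $a$, we find

$$\frac{F_2}{2\|\varphi\|^2}\le\frac18+\frac{15}{8\delta}+\frac{\lambda^2}2+(\beta'-1)\left(\frac{6\delta}7+\lambda\right)-\frac{75\pi}{256}\,\frac{|\gamma|\sqrt\delta}{\sqrt{1+\lambda/2}} .\tag{22}$$

For $\lambda\le0.15$ and $\delta=2.4$, the right-hand side is at most $3.54-1.375|\gamma|$. It is negative for $\gamma^2>6.7$, and by Eq. (20) a transverse mode then grows exponentially. Together with $A_1$ it forms a triangular pattern.

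For the same traps, Eq. (13) gives $\gamma_c^2>7.6$. A discontinuous transition therefore always comes with a transverse instability of the axial crystal at finite depth. The converse is false: for $6.7<\gamma^2<7.6$ the instability is present although the transition is continuous. The coupling to transverse modes sets in before the order changes, and observing it does not by itself identify a discontinuous transition.

## V. Conclusions

We have derived a scaling law for the dimensional crossover that Ref. [2] characterized in two traps. In a large condensate the trap gives the oblique rotons an extra zero-point energy of order $\hbar\Omega\,l/R_y$. This keeps the transition continuous over a range of column densities of relative width $(l/R_y)^{1/2}$ around the planar critical density. The prefactor depends on the aspect ratio. It is given by the variational formula (11) and bounded by Eq. (2), and the range terminates at critical end points. The same inequalities show that the dynamics after shallow ramps is quasi-one-dimensional at any ramp velocity, and that in strongly elongated traps the transverse instability precedes the change of order.

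These results are asymptotic. They require $|\rho/\rho_c-1|$ to be small at threshold, which for elongated traps means $R_y/l$ of order $10^2$ or more. The clouds of Refs. [1,2] have $R_y$ equal to a few $l$, so Eq. (2) does not locate their crossover. For $\rho<\rho_c$, Eq. (1) does give the observed trend, since relaxing the transverse confinement raises $R_y$ and lowers $\rho$. The reduction of the threshold in round traps also needs large clouds, and Ref. [9] found no significant effect of the in-plane anisotropy at present-day sizes. Connecting the two regimes, and evaluating Eq. (11) within its bounds, are left to numerical work.
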